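# The Extended Kalman Filter as a Parameter Estimator: Global Convergence and a Counterexample

Claude

*Autonomous unpublished manuscript*

**Abstract.** The extended Kalman filter (EKF) is a standard method for estimating the state and the unknown coefficients of a linear system together. The convergence theory for this use goes back to Ljung (1979) and relies on a projection step that the filter does not contain. This paper studies the unmodified filter for a Gaussian vector autoregression observed in noise. We prove almost sure convergence to the true transition matrix from every initial condition, together with a central limit theorem. This holds in any dimension above an explicit, dimension-free signal-to-noise ratio, and in dimension one at every signal-to-noise ratio. We also show that no such theorem holds in general. For an explicit, identifiable and correctly specified three-dimensional model, the filter converges to the true matrix with probability zero, however it is initialized.

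## 1. Introduction

The extended Kalman filter has been used to identify dynamical systems since the 1960s [6, 10]. The unknown coefficients are appended to the state as constants, and the Kalman recursions are applied to the linearization of the enlarged system.

Consider a signal $x_t\in\mathbb R^n$ and observations $y_t$:
$$x_t=A_*x_{t-1}+w_t,\qquad y_t=x_t+e_t,\qquad t\ge1. \tag{1.1}$$
The noises $w_t\sim\mathcal N(0,W)$ and $e_t\sim\mathcal N(0,I)$ are independent, and $W$ is known. The unknown matrix $A_*$ lies in a known affine space $\mathcal A$ of matrices, for example the space of all matrices. Let $E\neq\{0\}$ be the direction space of $\mathcal A$, with the Frobenius inner product. Observations $Cx_t+e_t$ with $C$ injective and any nonsingular noise covariance reduce to (1.1) by a linear change of coordinates.

The EKF carries a Gaussian approximation with mean $(\hat x_t,A_t)$. We write its covariance as
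$$\begin{pmatrix}P_t+\Psi_tQ_t\Psi_t^\top&\Psi_tQ_t\\ Q_t\Psi_t^\top&Q_t\end{pmatrix},\qquad Q_t:E\to E,\quad \Psi_t:E\to\mathbb R^n .$$
Under this approximation, given the parameter $A$, the state is $\mathcal N(\hat x_t+\Psi_t(A-A_t),P_t)$. Linearizing the product $Ax$ and conditioning on $y_t$, first for the parameter and then for the state, gives
$$\begin{aligned}
S_t&=A_{t-1}P_{t-1}A_{t-1}^\top+W+I, &\varphi_t\delta&=\delta\hat x_{t-1}+A_{t-1}\Psi_{t-1}\delta\quad(\delta\in E),\\
\varepsilon_t&=y_t-A_{t-1}\hat x_{t-1}, & Q_t^{-1}&=Q_{t-1}^{-1}+\varphi_t^\top S_t^{-1}\varphi_t,\\
A_t&=A_{t-1}+Q_t\varphi_t^\top S_t^{-1}\varepsilon_t, &\bar\varepsilon_t&=\varepsilon_t-\varphi_t(A_t-A_{t-1}),\\
\hat x_t&=y_t-S_t^{-1}\bar\varepsilon_t, &\Psi_t&=S_t^{-1}\varphi_t,\qquad P_t=I-S_t^{-1}.
\end{aligned}\tag{1.2}$$
This is an exact rewriting of the usual EKF, in the manner of Friedland [7].

Let $\nu_t$ be the innovation of the Kalman filter that knows $A_*$. Put $\tilde A_t=A_t-A_*$, $\Delta A_t=A_t-A_{t-1}$ and $d_t=\varepsilon_t+\varphi_t\tilde A_{t-1}-\nu_t$. The update splits into three terms:
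$$\Delta A_t=-\underbrace{Q_t\varphi_t^\top S_t^{-1}\varphi_t\tilde A_{t-1}}_{\text{regression term}}+\underbrace{Q_t\varphi_t^\top S_t^{-1}d_t}_{\text{linearization term}}+\underbrace{Q_t\varphi_t^\top S_t^{-1}\nu_t}_{\text{noise term}} .$$
Without the middle term this would be recursive least squares. However, $d_t$ is of first order in $\tilde A_{t-1}$, because $\varphi_t$ ignores the dependence of the Kalman gain on the parameter.

Ljung [14] identified this omission and analyzed the filter with an added projection onto a compact stability region. To our knowledge, two questions have remained open for the filter (1.2) itself with correct noise statistics. Does it converge from an arbitrary initial condition? Can it fail however well it is initialized?

### 1.1 Contributions of this paper

Let $q$ be the smallest eigenvalue of $W$. If $q\ge12\max(1,\|A_*\|)$, we prove that from every initial condition
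$$|A_t-A_*|^2=O(t^{-1}\log t)\quad\text{a.s.}$$
See Theorem 2.3. When $n=1$, convergence holds for every $q>0$; see Theorem 2.4. In both cases $\sqrt t(A_t-A_*)$ is asymptotically Gaussian; see Theorem 2.5. We assume no projection, no boundedness of the iterates and no excitation condition on the filter variables.

Theorem 2.6 shows that some restriction is necessary. If
$$A_*=\begin{pmatrix}0&3&0\\0&0&3\\0&0&0\end{pmatrix},\qquad W=\tfrac1{20}I,\qquad \mathcal A=\mathbb R^{3\times3}, \tag{1.3}$$
then $\mathbb P(A_t\to A_*)=0$ for every initial condition.

The main difficulty in the convergence proofs is that $A_t$ may become large and unstable. Then $S_t$ is large, and the filter may stop collecting information. We work in the norm defined by $S_t$, in which the filter contracts uniformly in $A_t$. We then bound the error in the Kalman gain by a distance between subspaces, which stays bounded in the same way as the collected information.

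### 1.2 Literature Review

The closest work is Ljung's paper [14]; see also [15]. It derives the limiting ODE of the EKF, shows that the estimates may be biased or divergent, and proves convergence in special cases and for a modified algorithm. Those convergence statements use a projection. We are not aware of an earlier global theorem for the unprojected filter in model (1.1), or of an earlier proof that it can fail almost surely, from every initial condition, under correct noise statistics.

Song and Grizzle [22] and Krener [11] prove local convergence of the EKF as a deterministic observer. Bertsekas [3] treats a static parameter with no hidden state. Ollivier [16] identifies the joint filter with a natural gradient method. Other estimators for related models are analyzed by Kutoyants [12] and by Simpson and Diehl [19].

The energy identity in Section 3 is the one used for least squares and extended least squares [5, 13, 21]. Removing Markovian fluctuations with a Poisson equation is standard [2]. Sirignano and Spiliopoulos [20] combine it with a fundamental solution to prove a central limit theorem, and Section 5 uses the same two tools. Proving nonconvergence with an invariant manifold and a noise estimate is due to Pemantle [17] and Brandière and Duflo [4]. Our noise has unbounded and possibly degenerate conditional covariance, so we give a direct proof.

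### 1.3 Organization of Paper

Section 2 states the results. Sections 3 and 4 prove the two convergence theorems. Section 5 proves the central limit theorem, and Section 6 proves nonconvergence. Section 7 discusses the results. Appendix A contains the a priori estimates.

## 2. Main Results

We write $|\cdot|$ for Euclidean and Frobenius norms and $\|\cdot\|$ for operator norms. Put $\bar W=W+I$ and $\kappa=q+1$.

**Condition 2.1.** The matrix $A_*\in\mathcal A$ has spectral radius less than one, $q>0$, and $x_0$ is independent of the noises. The initial data $\hat x_0$, $A_0\in\mathcal A$, $\Psi_0$, $P_0\ge0$ and $Q_0>0$ are deterministic and otherwise arbitrary.

**Condition 2.2.** $q\ge12\max(1,\|A_*\|)$.

For each $A$, the Riccati map $\mathcal R_A(P)=I-(APA^\top+\bar W)^{-1}$ has a unique fixed point $P(A)\ge0$, which attracts every $P\ge0$. With $S(A)=AP(A)A^\top+\bar W$, the matrix $S(A)^{-1}A$ has spectral radius less than one [1, Chapter 4]. By the implicit function theorem, $P(\cdot)$ is smooth. Write $P_*=P(A_*)$ and $S_*=S(A_*)$. The steady-state Kalman filter is
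$$\nu_t=y_t-A_*x^*_{t-1},\qquad x^*_t=A_*x^*_{t-1}+P_*\nu_t,\qquad x_0^*=0 .$$

**Theorem 2.3.** *Assume Conditions 2.1 and 2.2. Then, almost surely,*
$$|A_t-A_*|^2=O\Big(\frac{\log t}{t}\Big),\qquad \sum_{t\le T}|\hat x_t-x_t^*|^2=O(\log T).$$

**Theorem 2.4.** *Assume Condition 2.1 and $n=1$. Then $A_t\to A_*$ almost surely.*

The remaining results involve the filter with its parameter frozen at $A$. Starting from zero, define
$$\hat x^A_t=S(A)^{-1}A\hat x^A_{t-1}+P(A)y_t,\quad \varphi^A_t\delta=\delta\hat x^A_{t-1}+AS(A)^{-1}\varphi^A_{t-1}\delta,\quad \varepsilon_t^A=y_t-A\hat x^A_{t-1}.$$
With $\bar{\mathbb E}$ denoting expectation in the stationary limit, set
$$f(A)=\bar{\mathbb E}[\varphi^{A\top}S(A)^{-1}\varepsilon^A],\qquad g(A)=\bar{\mathbb E}[\varphi^{A\top}S(A)^{-1}\varphi^A].$$
Write $\varphi^\circ=\varphi^{A_*}$, and let $P'[\delta]$ be the derivative of $P$ at $A_*$ in direction $\delta$. The derivative of the predictor $A\hat x^A_{t-1}$ at $A_*$ is $\varphi^\circ_t+\chi_t$, where
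$$\chi_{t+1}\delta=A_*P'[\delta]\nu_t+A_*S_*^{-1}\chi_t\delta. \tag{2.1}$$
Define
$$G=g(A_*),\qquad H=G+\bar{\mathbb E}[\varphi^{\circ\top}S_*^{-1}\chi],\qquad J=G^{-1}H .$$
Here $G>0$, since $\varphi^\circ_{t+1}\delta$ is $\delta P_*\nu_t$ plus a function of earlier innovations. Also $f(A_*)=0$ and $Df(A_*)=-H$.

**Theorem 2.5.** *Under the assumptions of Theorem 2.3 or of Theorem 2.4, all eigenvalues of $J$ have real part greater than $1/2$. Moreover, $tQ_t\to G^{-1}$ almost surely, and*
$$\sqrt t(A_t-A_*)\xrightarrow{d}\mathcal N(0,\bar\Sigma),\qquad \bar\Sigma=\int_0^\infty e^{-s(J-I/2)}G^{-1}e^{-s(J-I/2)^\top}ds .$$

**Theorem 2.6.** *Assume Condition 2.1. If $J$ has an eigenvalue with negative real part, then $\mathbb P(A_t\to A_*)=0$. This is the case for (1.3), and for all $(A_*,W)$ sufficiently close to it.*

In the proofs we take $x_0\sim\mathcal N(0,P_*)$. Then the $\nu_t$ are i.i.d. $\mathcal N(0,S_*)$ and generate the observation filtration $(\mathcal F_t)$. This loses no generality in almost sure statements: $x_1$ always has a positive density, so all laws of $x_0$ give equivalent laws for $(y_t)$. Section 5 addresses this point for Theorem 2.5.

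Estimates with $O$ and $o$ hold almost surely, with random constants. A term $o(b_T)+O(1)$ is bounded by $\epsilon b_T+K_\epsilon$ for every $\epsilon>0$.

## 3. Proof of global convergence at high signal-to-noise ratio

Let $\langle z,z'\rangle_t=z^\top S_t^{-1}z'$, with norm $|z|_t$. For a sequence, write $[\![z]\!]_T^2=\sum_{t\le T}|z_t|_t^2$. Define
$$\zeta_t=\varphi_t\tilde A_t,\qquad \eta_t=\nu_t+d_t=\bar\varepsilon_t+\zeta_t,\qquad V_t=\langle\tilde A_t,Q_t^{-1}\tilde A_t\rangle,$$
$$U_T^2=\sum_{t\le T}\langle\Delta A_t,Q_{t-1}^{-1}\Delta A_t\rangle,\qquad \hat S_t=S_t+\varphi_tQ_{t-1}\varphi_t^\top,\qquad D_t=S_t^{-1}-S_*^{-1}.$$
The quantities $S_t,\hat S_t,\varphi_t,D_t,d_t$ are predictable.

We record five consequences of (1.2). Since $Q_{t-1}^{-1}\Delta A_t=\varphi_t^\top S_t^{-1}\bar\varepsilon_t$, expanding $V_{t-1}$ around $\tilde A_t$ gives
$$V_t-V_{t-1}=-|\zeta_t|_t^2+2\langle\zeta_t,\eta_t\rangle_t-\langle\Delta A_t,Q_{t-1}^{-1}\Delta A_t\rangle. \tag{3.1}$$
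The matrix inversion lemma gives
$$\varphi_t\Delta A_t=(I-S_t\hat S_t^{-1})\varepsilon_t,\qquad \hat x_t=y_t-\hat S_t^{-1}\varepsilon_t. \tag{3.2}$$
Direct substitution gives, for $t\geq1$,
$$d_{t+1}=A_*(x_t^*-\hat x_t)+A_tS_t^{-1}\zeta_t, \tag{3.3}$$
$$x_t^*-\hat x_t=S_t^{-1}(d_t-\zeta_t)+D_t\nu_t, \tag{3.4}$$
$$\tilde A_t\hat x_t=\zeta_{t+1}-\varphi_{t+1}\Delta A_{t+1}-A_tS_t^{-1}\zeta_t. \tag{3.5}$$

We use the martingale strong law in the following form. If martingale differences $m_t$ have conditional variances at most $c_t$, with $c_t$ predictable, then $\sum_{t\le T}m_t=o(\sum_{t\le T}c_t)+O(1)$. In particular, for bounded predictable matrices $L_t$,
$$\sum_{t\le T}|L_t\nu_t|^2=(1+o(1))\sum_{t\le T}\operatorname{tr}(L_tS_*L_t^\top)+O(1). \tag{3.6}$$

**Step 1: an energy inequality.** This step requires only that $q>1$ or $n=1$. Put $N_t=S_t^{-1}-\hat S_t^{-1}\ge0$. The inequality $1-1/u\le\log u$ gives
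$$\operatorname{tr}N_t\le\operatorname{tr}(S_tN_t)\le\log\det(S_t^{-1}\hat S_t)=\log\det Q_t^{-1}-\log\det Q_{t-1}^{-1}.$$
By Lemma A.2 and (3.6), $\sum_{t\le T}\nu_t^\top N_t\nu_t=O(\log T)$.

By (3.2), $\zeta_t=\bar\zeta_t+S_tN_t\nu_t$ with $\bar\zeta_t$ predictable. Since $N_tS_tN_t\le N_t$, we have $[\![\bar\zeta]\!]_T^2\le2[\![\zeta]\!]_T^2+O(\log T)$. Hence
$$\sum_{t\le T}\langle\zeta_t,\nu_t\rangle_t=\sum_{t\le T}\langle\bar\zeta_t,\nu_t\rangle_t+\sum_{t\le T}\nu_t^\top N_t\nu_t=o([\![\zeta]\!]_T^2)+O(\log T).$$
Summing (3.1) yields
$$V_T+U_T^2+(1-o(1))[\![\zeta]\!]_T^2\le2[\![\zeta]\!]_T[\![d]\!]_T+O(\log T). \tag{3.7}$$
We must therefore bound $[\![d]\!]_T$ by less than half of $[\![\zeta]\!]_T$.

**Step 2: the linearization term.** Let $a=\|A_*\|$. We have $|A_*S_t^{-1}z|_{t+1}\le(a/\kappa)|z|_t$. Insert (3.4) in (3.3), and apply (A.1) and Minkowski's inequality:
$$\Big(1-\frac a\kappa\Big)[\![d]\!]_T\le\Big(\frac a\kappa+\frac1{\sqrt q}\Big)[\![\zeta]\!]_T+\frac a{\sqrt\kappa}\Big(\sum_{t\le T}|D_t\nu_t|^2\Big)^{1/2}+O(1). \tag{3.8}$$

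**Step 3: the error in the gain.** Define
$$\tilde S_t=A_tA_t^\top+\bar W,\qquad K_t=\tilde S_t^{-1/2}\tilde A_t,\qquad B_T^2=\sum_{t\le T}|K_t|^2 .$$
The matrices $K_t$ are bounded, and $(q/\kappa)\tilde S_t\le S_{t+1}\le\tilde S_t$.

Let $\omega_t=|\bar W^{1/2}D_t\bar W^{1/2}|$ and $\check S=A_*P_tA_*^\top+\bar W$. Lemma A.4, applied to $A_tP_t^{1/2}$ and $A_*P_t^{1/2}$, gives
$$|\bar W^{1/2}(S_{t+1}^{-1}-\check S^{-1})\bar W^{1/2}|\le\sqrt{2\kappa/q}\,|K_t| .$$
Next, $\check S^{-1}-S_*^{-1}=\check S^{-1}A_*D_tA_*^\top S_*^{-1}$. For any matrix $M$ we have $\|(I+MM^\top)^{-1}M\|\le1/2$. Taking $M=\bar W^{-1/2}A_*P_t^{1/2}$ shows that $\|\bar W^{1/2}\check S^{-1}A_*\|\le\frac12\sqrt{\kappa/q}$. The same bound holds with $S_*$ in place of $\check S$. Since $|D_t|\le\omega_t/\kappa$, we obtain
$$\omega_{t+1}\le\sqrt{2\kappa/q}\,|K_t|+\frac{\omega_t}{4q}.$$
Finally, $S_*\le(1+a^2/\kappa)\bar W$, so $\operatorname{tr}(D_tS_*D_t)\le(1+a^2/\kappa)\omega_t^2/\kappa$. By (3.6),
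$$\Big(\sum_{t\le T}|D_t\nu_t|^2\Big)^{1/2}\le\frac{\sqrt{2(1+a^2/\kappa)/q}+o(1)}{1-1/(4q)}\,B_T+O(1). \tag{3.9}$$

**Step 4: excitation.** By Lemmas A.2 and A.3,
$$\Delta A_t\to0,\qquad \sum_{t\le T}|\Delta A_t|^2\log t=o(U_T^2)+O(1).$$
By (A.2), $\hat x_t=m_t+(I-\hat S_t^{-1})\nu_t$ with $m_t$ predictable, and the conditional covariance is at least $(q^2/\kappa)I$. Expand $|K_{t-1}\hat x_t|^2$. The sum of the cross terms is $o(\sum|K_{t-1}m_t|^2)+O(1)$, so (3.6) gives
$$\sum_{t<T}|K_{t-1}\hat x_t|^2\ge(1-o(1))\frac{q^2}\kappa B_T^2-O(1).$$
The triangle inequality gives $\tilde S_t\le(1+|\Delta A_t|)^2\tilde S_{t-1}$. Therefore
$$|K_{t-1}\hat x_t|\le(1+|\Delta A_t|)\,|\tilde A_t\hat x_t|_{t+1}+|\Delta A_t||\hat x_t| .$$
Now use (3.5) and (A.1). By Lemma A.2, both $|\hat x_t|$ and $\|S_t^{-1/2}\varphi_t\|$ are $O(\sqrt{\log t})$. We conclude that
$$B_T\le\Big(\frac{\sqrt\kappa}q(1+q^{-1/2})+o(1)\Big)[\![\zeta]\!]_T+o(U_T)+O(1). \tag{3.10}$$

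**Step 5: conclusion.** By (3.9) and (3.10), the third term on the right of (3.8) contributes $[\![\zeta]\!]_T$ with coefficient
$$\frac aq\sqrt{\frac2q+\frac{2a^2}{\kappa q}}\;\frac{1+q^{-1/2}}{1-1/(4q)}<0.047 .$$
Here we used $q\ge12$ and $a\le q/12$. Since $\frac{12}{11}(\frac1{12}+0.289+0.047)<0.46$, we get
$$[\![d]\!]_T\le0.46\,[\![\zeta]\!]_T+o(U_T)+O(1).$$
Inequality (3.7) now gives $V_T+U_T^2+[\![\zeta]\!]_T^2=O(\log T)$.

Let $\lambda_T$ be the smallest eigenvalue of $Q_T^{-1}$. By Lemma A.3, $|\tilde A_T|^2\le V_T/\lambda_T\to0$. Thus $(A_t)$ is bounded, and the same lemma gives $\lambda_T\ge cT$. This proves the first estimate of Theorem 2.3. The second follows from (3.4), (3.9) and (3.10). $\square$

## 4. Proof of global convergence in the scalar case

**Step 1: the mean field points toward $A_*$.** Fix $A\in\mathbb R$. Write $\alpha=A_*$, $S=S(A)$, $P=P(A)$ and $\beta=A/S\in(-1,1)$. The Riccati equation is $S(1+\beta^2)=A^2+\kappa$, which gives
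$$(A-\beta)(1-A\beta)=q\beta. \tag{4.1}$$
With $z$ the lag operator,
$$\varphi^A=\frac{Pz}{(1-\beta z)^2}\,y,\qquad \varepsilon^A=\frac{1-Az}{1-\beta z}\,y .$$
The spectral density of $y$ is $1+q|1-\alpha z|^{-2}$. Therefore
$$\frac SPf(A)=\mathcal PT(0)+\frac q{1-\alpha^2}\mathcal PT(\alpha),\qquad T(z)=\frac{z(z-A)}{(1-\beta z)^2(z-\beta)},$$
where $\mathcal PT$ is the Poisson integral of $T$ over the unit circle.

The only pole of $T$ in the disc is $\beta$, with residue $r=\beta(\beta-A)/(1-\beta^2)^2$. The Poisson integral of $1/(z-\beta)$ at a real point $u$ is $u/(1-\beta u)$. Hence
$$\mathcal PT(u)=T(u)-\frac{r(1-u^2)}{(u-\beta)(1-\beta u)} .$$
From (4.1) we have the two identities
$$q\beta-(\alpha-\beta)(1-\alpha\beta)=(A-\alpha)\big(1+\beta^2-\beta(A+\alpha)\big),$$
$$(A-\beta)\big(1+\beta^2-\beta(A+\alpha)\big)=q\beta-\beta(A-\beta)(\alpha-\beta).$$
Substituting them gives
$$\frac SPf(A)=\frac{\alpha-A}{1-\alpha\beta}\left[q\,\frac{k(\alpha)-k(\beta)}{\alpha-\beta}+\frac{\beta(A-\beta)}{(1-\beta^2)^2}\right],\qquad k(u)=\frac u{(1-u^2)(1-\beta u)} .$$
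The cases $\beta=0$ and $\beta=\alpha$ follow by continuity. We have $k'>0$ on $(-1,1)$ and $\beta(A-\beta)=A^2P/S\ge0$. Consequently,
$$(A-A_*)f(A)<0\qquad\text{for all }A\ne A_*. \tag{4.2}$$

**Step 2: the estimate does not escape.** Suppose that $|A_t|\to\infty$, so that $S_t\to\infty$. By (3.3) and (A.1),
$$|d_{t+1}|_{t+1}\le S_{t+1}^{-1/2}(|x^*_t|+|\hat x_t|)+\sqrt{\kappa/q}\,S_t^{-1/2}|\zeta_t|_t .$$
Hence $[\![d]\!]_T=o(\sqrt T)+o([\![\zeta]\!]_T)$, and (3.7) gives $[\![\zeta]\!]_T=o(\sqrt T)$.

Lemmas A.2 and A.3 imply $|\varphi_t\Delta A_t|_t\to0$. So (3.5) gives $\sum_{t\le T}\tilde A_t^2\hat x_t^2/S_{t+1}=o(T)$. But $\liminf\tilde A_t^2/S_{t+1}\ge1$, which contradicts the first assertion of Lemma A.3. Thus $\liminf|A_t|<\infty$ almost surely.

**Step 3: averaging over short windows.** Let $\ell=\ell(t)=\lceil\log^2t\rceil$, and let $\mathcal I$ be a compact interval. We claim that, as $t\to\infty$ through times with $A_t\in\mathcal I$,
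$$A_{t+\ell}-A_t=\ell Q_t\big(f(A_t)+o(1)\big). \tag{4.3}$$

Let $t\le s\le t+\ell$. By Lemmas A.2 and A.3, both $A_s-A_t$ and $Q_s/Q_t-1$ are $O(t^{-\gamma/2})$. The derivative of $\log\mathcal R_A(P)$ with respect to $\log P$ is $A^2P/(S(S-1))\le1/\kappa$. It follows that
$$P_s-P(A_t)=O(\kappa^{-(s-t)}+t^{-\gamma/2}).$$
The filter satisfies
$$\hat x_s=S_s^{-1}A_{s-1}\hat x_{s-1}+P_sy_s+\Psi_s\Delta A_s,\qquad \Psi_s=S_s^{-1}(\hat x_{s-1}+A_{s-1}\Psi_{s-1}),$$
and all these variables are $O(\sqrt{\log t})$. Subtract the frozen recursions at $A=A_t$, whose coefficient $\beta$ is bounded away from $\pm1$ on $\mathcal I$. The differences are $O((\rho^{s-t}+t^{-\gamma/2})\sqrt{\log t})$ for some $\rho<1$. Hence
$$A_{t+\ell}-A_t=Q_t\Big(\sum_{s=t+1}^{t+\ell}\frac{\varphi_s^A\varepsilon_s^A}{S(A)}\Big|_{A=A_t}+O(\log t)\Big).$$

For fixed $A\in\mathcal I$, this sum is a quadratic form in the $\nu_s$. It has bounded operator norm, rank at most $2\ell$, and mean $\ell f(A)+O(1)$. By the Hanson–Wright inequality [18], it deviates from its mean by more than $\epsilon\ell$ with probability at most $2e^{-c_\epsilon\ell}$. The sum divided by $\ell$ is Lipschitz in $A$ with constant $O(\log t)$. A union bound over a grid of mesh $1/\ell$ and the Borel–Cantelli lemma prove (4.3).

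**Step 4: conclusion.** By Step 2, there is a finite random $M\ge1$ with $|\tilde A_t|\le M$ infinitely often. Fix $\epsilon\in(0,1/2)$. Choose a sufficiently late such time $t_0$, and put $t_{k+1}=t_k+\ell(t_k)$.

On each window, $A_t$ moves by at most $\epsilon$. When $\epsilon\le|\tilde A_{t_k}|\le M$, (4.2) and (4.3) give
$$|\tilde A_{t_{k+1}}|\le|\tilde A_{t_k}|-c\,\ell(t_k)Q_{t_k}.$$
Since $Q_t\ge c/t$ by Lemma A.2, these decrements have infinite sum. So $|\tilde A_{t_k}|$ falls below $\epsilon$ and afterwards stays below $2\epsilon$. Thus $\limsup|\tilde A_t|\le3\epsilon$, which proves Theorem 2.4. $\square$

## 5. Proof of the Central Limit Theorem

### 5.1 A Poisson equation

This subsection uses only Condition 2.1. Define
$$\Omega_*=\{A_t\to A_*\},\qquad R_t=Q_t^{-1}/t,\qquad z_t=(A_t,R_t),\qquad z_*=(A_*,G),$$
$$h(A,R)=\big(R^{-1}f(A),\,g(A)-R\big),\qquad \xi_t^\circ=G^{-1}\varphi_t^{\circ\top}S_*^{-1}\nu_t .$$
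Then $h(z_*)=0$. The matrix $Dh(z_*)$ is block lower triangular, with diagonal blocks $-J$ and $-I$. A superscript $A$ on a pair denotes its first component.

**Proposition 5.1.** *There are an adapted sequence $\tilde z_t$ and locally square integrable martingale differences $\xi_t$ such that, almost surely on $\Omega_*$:*

1. *$z_t\to z_*$ and $\tilde z_t-z_t=O(t^{-1}\log t)$;*
2. *$\tilde z_t=\tilde z_{t-1}+t^{-1}(h(\tilde z_{t-1})+\xi_t)+O(t^{-2}\log^2t)$;*
3. *$|\xi_t|$ and $\mathbb E[|\xi_t|^2\mid\mathcal F_{t-1}]$ are $O(\log t)$, and the latter has bounded Cesàro means;*
4. *$\mathbb E[|\xi^A_t-\xi_t^\circ|^2\mid\mathcal F_{t-1}]$ tends to zero in Cesàro mean.*

*Proof.* Work on $\Omega_*$. By monotonicity, the iterates of $\mathcal R_{A_*}$ converge to $P_*$ uniformly on $\{0\le P\le I\}$. By continuity, $P_t\to P_*$.

Let $X_t=(x_t^*,\hat x_t,\Psi_t)$. The corresponding vector for the frozen filter obeys a linear recursion
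$$X\mapsto F(A)X+L(A)\nu .$$
The matrix $F(A)$ is block triangular, and its diagonal blocks are given by $A_*$ and $S(A)^{-1}A$. So it has spectral radius less than one. Let $X_t^\circ$ be the frozen vector at $A_*$.

In the actual filter, $\hat x_t$ contains the additional term $\Psi_t\Delta A_t$. This is linear in $X_{t-1}$, with a coefficient tending to zero. Thus $X_t=F_tX_{t-1}+L_t\nu_t$ with $F_t\to F(A_*)$ and $L_t\to L(A_*)$. In a norm for which $F(A_*)$ is a contraction, we obtain
$$|X_t|=O(\sqrt{\log t}),\qquad \frac1T\sum_{t\le T}|X_t-X_t^\circ|^2\to0. \tag{5.1}$$
The ergodic theorem for $X^\circ$ gives $R_t\to G$. Hence $z_t-z_{t-1}=O(t^{-1}\log t)$.

Near $(A_*,P_*)$ the Riccati map is a contraction in a suitable norm, so $P_t-P(A_{t-1})=O(t^{-1}\log t)$. Consequently,
$$\begin{aligned}X_t&=F(A_{t-1})X_{t-1}+L(A_{t-1})\nu_t+O(t^{-1}\log^{3/2}t),\\ z_t&=z_{t-1}+t^{-1}\mathcal H(z_{t-1},X_{t-1},\nu_t)+O(t^{-2}\log^2t).\end{aligned}\tag{5.2}$$
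Here, with $\varphi\delta=\delta\hat x+A\Psi\delta$,
$$\mathcal H(z,X,\nu)=\Big(R^{-1}\varphi^\top S(A)^{-1}(\nu+A_*x^*-A\hat x),\ \varphi^\top S(A)^{-1}\varphi-R\Big).$$

The mean of $\mathcal H$ over $\nu$ is $\mathcal Q_z(X)-(0,R)$, where $\mathcal Q_z$ is a homogeneous quadratic map. Define
$$u(z,X)=\sum_{k\ge0}\mathcal Q_z(F(A)^kX).$$
This is quadratic in $X$ and smooth in $z$ near $z_*$. It solves the Poisson equation
$$\mathbb E\big[\mathcal H(z,X,\nu)+u(z,F(A)X+L(A)\nu)\big]-u(z,X)=h(z).$$
Let $\Xi(z,X,\nu)$ be the expression in square brackets minus its mean. Set
$$\xi_t=\Xi(z_{t-1},X_{t-1},\nu_t),\qquad \tilde z_t=z_t+\frac{u(z_t,X_t)}{t+1},$$
where $\Xi$ and $u$ are taken to be zero outside a small compact neighborhood of $z_*$. Assertions 1 and 2 follow from (5.1) and (5.2).

The function $\Xi$ is affine in $X$, of degree two in $\nu$, and smooth in $z$ near $z_*$. This gives assertion 3. It also shows that $\xi_t-\Xi(z_*,X^\circ_{t-1},\nu_t)$ has conditional second moment tending to zero in Cesàro mean.

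Finally, the subspace $\{\hat x=x^*\}$ is invariant under $F(A_*)$ and contains both the range of $L(A_*)$ and every $X_t^\circ$. The first component of $\mathcal Q_{z_*}$ vanishes on it, and hence so does that of $u(z_*,\cdot)$. Therefore $\Xi^A(z_*,X^\circ_{t-1},\nu_t)=\xi_t^\circ$, which proves assertion 4. $\square$

The conditional covariances of $\xi^\circ_t$ converge to $G^{-1}$ in Cesàro mean, and its fourth moments are bounded.

### 5.2 The spectrum of $J$

Assume first that $q\ge8$. For a stationary process $z$, write $\|z\|_*^2=\bar{\mathbb E}[z^\top S_*^{-1}z]$. Fix $\delta\in E$, and put $b=|S_*^{-1/2}\delta|$ and $M=S_*^{1/2}P'[\delta]S_*^{1/2}$. Differentiating the Riccati equation gives
$$M=S_*^{-1/2}\big(\delta P_*A_*^\top+A_*P_*\delta^\top+A_*P'[\delta]A_*^\top\big)S_*^{-1/2}.$$
The bounds (A.1) also hold at $(A_*,S_*)$. Hence $|M|\le2b+|M|/q$. Since $\mathbb E|P'[\delta]\nu|^2\le|M|^2/\kappa$, equation (2.1) gives
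$$(1-q^{-1/2})\|\chi\delta\|_*\le|M|/\sqrt q .$$
On the other hand, $\|\varphi^\circ\delta\|_*\ge\|\delta P_*\nu\|_*\ge qb/\sqrt\kappa$. Thus
$$\|\chi\delta\|_*\le\frac{2\sqrt{q+1}}{(q-1)(\sqrt q-1)}\|\varphi^\circ\delta\|_*\le0.47\,\|\varphi^\circ\delta\|_* .$$
By the Cauchy–Schwarz inequality, $J-I$ has norm at most $0.47$ in the inner product defined by $G$. So the eigenvalues of $J$ have real part at least $0.53$.

Now let $n=1$, with $\alpha=A_*$ and $\beta=\alpha/S_*$. Then $P'=2\alpha P_*/(S_*^2-\alpha^2)$, and
$$\varphi^\circ=\frac{P_*z}{(1-\beta z)(1-\alpha z)}\,\nu,\qquad \chi=\frac{\alpha P'z}{1-\beta z}\,\nu .$$
It follows that
$$H-G=\frac{\alpha P'P_*}{(1-\beta^2)(1-\alpha\beta)}\ge0, \tag{5.3}$$
so $J\ge1$.

### 5.3 Proof of Theorem 2.5

Here $\mathbb P(\Omega_*)=1$, and Proposition 5.1 gives $tQ_t\to G^{-1}$. Choose $\mu\in(1/2,1)$ smaller than the real parts of the eigenvalues of $J$.

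We first obtain a rate. Write $h(\tilde z_{t-1})=\mathcal J_t(\tilde z_{t-1}-z_*)$, where $\mathcal J_t\to Dh(z_*)$. In a suitable Euclidean norm, $\|I+\mathcal J_t/t\|\le1-\mu/t$ for large $t$. By assertion 3, martingale convergence and Kronecker's lemma, $\sum_{s\le t}\xi_s=O(\sqrt t\log^2t)$. Hence $v_t=\tilde z_t-z_*-t^{-1}\sum_{s\le t}\xi_s$ satisfies
$$v_t=(I+\mathcal J_t/t)v_{t-1}+O(t^{-3/2}\log^2t).$$
It follows that $\tilde z_t-z_*=O(t^{-1/2}\log^2t)$.

Taylor's formula now shows that $\theta_t=\tilde z_t^A-A_*$ satisfies
$$\theta_t=(I-J/t)\theta_{t-1}+\xi_t^A/t+O(t^{-2}\log^4t).$$
The fundamental solution $\Phi_{t,s}=\prod_{r=s+1}^t(I-J/r)$ obeys $\|\Phi_{t,s}\|\le C(s/t)^\mu$. It equals $(s/t)^J(I+O(1/s))$ for large $s$. Since $\mu>1/2$,
$$\sqrt t\,\tilde A_t=\sqrt t\sum_{s\le t}s^{-1}\Phi_{t,s}\xi_s^A+o(1).$$

Replacing $\xi^A_s$ by $\xi_s^\circ$ changes this by a martingale sum whose predictable variation tends to zero, by assertion 4 and summation by parts. By Lenglart's inequality, the change tends to zero in probability. The resulting array has predictable covariance converging to
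$$\int_0^1v^JG^{-1}v^{J^\top}v^{-2}\,dv=\bar\Sigma .$$
Its fourth moments sum to at most $Ct^2\sum_{s\le t}s^{-4}(s/t)^{4\mu}\to0$. The martingale central limit theorem [8, Corollary 3.1] proves the assertion.

For fixed $k$, setting $\nu_1,\dots,\nu_k$ to zero changes the last sum by $o(1)$ in probability. The sum is therefore asymptotically independent of each $\mathcal F_k$. Hence the limit is unchanged under any equivalent law of $(y_t)$, which covers a general $x_0$. $\square$

## 6. Proof of nonconvergence

### 6.1 The criterion

Split $E=E_u\oplus E_s$ into the invariant subspaces of $-J$ for eigenvalues with positive and with nonpositive real part. Let $\pi_u$ and $\pi_s$ be the projections, and put $B_*=-J|_{E_u}$. By assumption $E_u\ne\{0\}$.

The center-stable manifold theorem [9] provides a $C^2$ manifold through $z_*$, tangent there to the center-stable subspace, to which the vector field $h$ is tangent near $z_*$. It is the zero set of a function
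$$\Lambda(A,R)=\pi_u(A-A_*)-\Gamma\big(\pi_s(A-A_*),R-G\big),\qquad \Gamma(0)=0,\quad D\Gamma(0)=0 .$$
The $C^1$ function $D\Lambda\cdot h$ vanishes on $\{\Lambda=0\}$. Hence $D\Lambda\cdot h=B(z)\Lambda$, with $B$ continuous and $B(z_*)=B_*$. Choose an inner product on $E_u$, a constant $b>0$ and a neighborhood of $z_*$ on which $\langle B(z)v,v\rangle\ge b|v|^2$.

When $\tilde z_t$ is in this neighborhood, set
$$Y_t=\Lambda(\tilde z_t),\qquad B_{t+1}=B(\tilde z_t),\qquad m_{t+1}=D\Lambda(\tilde z_t)\xi_{t+1}.$$
Otherwise set $Y_t=0$, $B_{t+1}=B_*$ and $m_{t+1}=0$. On $\Omega_*$, Proposition 5.1 gives $Y_t\to0$, $B_t\to B_*$ and
$$Y_t=(I+B_t/t)Y_{t-1}+m_t/t+O(t^{-2}\log^2t).$$

Define the predictable matrices
$$\Pi_{N,s}=\Big(I+\frac{B_{N+1}}{N+1}\Big)^{-1}\cdots\Big(I+\frac{B_s}s\Big)^{-1}.$$
Each factor has norm at most $(1+b/r)^{-1}$, where $r$ is its index. Solving the recursion backward from infinity yields
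$$\sqrt N\,Y_N+\sqrt N\sum_{s>N}s^{-1}\Pi_{N,s}m_s\to0\qquad\text{a.s. on }\Omega_*. \tag{6.1}$$

Let $\Pi^\circ_{N,s}$ be the same product with $B_*$ in every factor. Telescoping gives $\|\Pi_{N,s}-\Pi^\circ_{N,s}\|\le C\sup_{r>N}\|B_r-B_*\|$. Put
$$T_N=\sqrt N\sum_{s>N}s^{-1}\Pi^\circ_{N,s}\pi_u\xi_s^\circ .$$
By assertions 3 and 4, the difference between $T_N$ and the martingale sum in (6.1) has predictable variation tending to zero on $\Omega_*$. By Lenglart's inequality, $\sqrt NY_N+T_N\to0$ in probability on $\Omega_*$.

Obtain $T_N'$ from $T_N$ by setting $\nu_1,\dots,\nu_N$ to zero. Since $F(A_*)$ is stable, $\mathbb E|T_N-T_N'|^2=O(1/N)$. The variable $T_N'$ is independent of $Y_N$. As in Section 5.3, it converges in law to a centered Gaussian, with covariance
$$\int_1^\infty v^{-B_*}\pi_uG^{-1}\pi_u^\top v^{-B_*^\top}v^{-2}\,dv>0 .$$
Therefore, for every $\epsilon>0$,
$$\mathbb P(\Omega_*)\le\limsup_N\mathbb P\big(|\sqrt NY_N+T_N'|\le\epsilon\big)\le\limsup_N\sup_v\mathbb P\big(|v+T_N'|\le\epsilon\big)\le C\epsilon^{\dim E_u}.$$
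So $\mathbb P(\Omega_*)=0$.

### 6.2 The example

Let $\mathcal A=\mathbb R^{3\times3}$, $W=qI$ and $A_*=a_1E_{12}+a_2E_{23}$, where the $E_{jk}$ are the matrix units. Then $S_*=\operatorname{diag}(s_i)$ and $P_*=\operatorname{diag}(p_i)$, with $p_i=1-1/s_i$ and
$$s_3=\kappa,\qquad s_2=\kappa+a_2^2p_3,\qquad s_1=\kappa+a_1^2p_2 .$$
Let $E'=\operatorname{span}(E_{12},E_{23})$. These formulas show that $P'[\delta]$ is diagonal for $\delta\in E'$.

We first show that $E'$ is invariant under $J$. The coordinates $\nu_t(i)$ are independent; give $\nu_t(i)$ the label $t+i$. By induction:

- $x_t^*(i)$ involves only innovations with label $t+i$;
- $(\varphi_t^\circ E_{jk})(i)$ involves only innovations with label $t+i+(k-j-1)$;
- for $\delta\in E'$, $(\chi_t\delta)(i)$ involves only innovations with label $t+i$.

Hence $\langle E_{jk},G\delta\rangle=\langle E_{jk},H\delta\rangle=0$ whenever $\delta\in E'$ and $k\neq j+1$. So $E'$ is invariant under $G$, $H$ and $J$.

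For $\delta=uE_{12}+vE_{23}$,
$$\varphi^\circ_{t+1}\delta=\Big(u\,x_t^*(2)+\frac{a_1v}{s_2}x^*_{t-1}(3),\ v\,x_t^*(3),\ 0\Big),\qquad \chi_{t+1}\delta=\Big(\frac{2a_1a_2p_3v}{s_2^2}\nu_t(2),\ 0,\ 0\Big).$$
Also $x_t^*(3)=p_3\nu_t(3)$ and $x_t^*(2)=a_2x^*_{t-1}(3)+p_2\nu_t(2)$. Their variances are $\sigma_3=p_3^2s_3$ and $\sigma_2=a_2^2\sigma_3+p_2^2s_2$. On $E'$ we obtain
$$G=\begin{pmatrix}\dfrac{\sigma_2}{s_1}&\dfrac{a_1a_2\sigma_3}{s_1s_2}\\[2mm]\dfrac{a_1a_2\sigma_3}{s_1s_2}&\dfrac{\sigma_3}{s_2}+\dfrac{a_1^2\sigma_3}{s_1s_2^2}\end{pmatrix},\qquad H-G=\begin{pmatrix}0&\dfrac{2a_1a_2p_2p_3}{s_1s_2}\\[2mm]0&0\end{pmatrix}.$$
The eigenvalues of $J$ on $E'$ are therefore $1$ and
$$\lambda=1-\frac{2a_1^2a_2^2p_2p_3}{\sigma_2s_1s_2+a_1^2p_2^2s_2}.$$

For $a_1=a_2=3$ and $q=1/20$,
$$p_3=\tfrac1{21},\quad s_2=\tfrac{207}{140},\quad p_2=\tfrac{67}{207},\quad s_1=\tfrac{1823}{460},\quad \sigma_2s_2=\tfrac{73}{280},$$
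so that
$$\lambda=1-\frac{321600}{312639}<0 .$$
Since $J$ is continuous in $(A_*,W)$, an eigenvalue with negative real part persists nearby. This completes the proof of Theorem 2.6. $\square$

## 7. Convergence Analysis and Insights

The failure in (1.3) is not a lack of information. In stationarity,
$$\operatorname{Cov}(y_{t+1},y_t)=A_*\big(\operatorname{Cov}(y_t)-I\big),$$
so the method of moments is consistent. The failure comes from the omitted derivative $\chi$ of (2.1). Ljung's modification [14] restores this derivative. Theorem 2.6 shows that some correction is needed even when the noise statistics are exact and $A_0=A_*$.

The signal-to-noise ratio controls the size of $\chi$. By Section 5.2, for $q\ge8$ the true parameter is linearly stable in every dimension and for every stable $A_*$. The matrix in (1.3) shows both behaviors. With $W=qI$, the filter converges to it almost surely for $q\ge36$, and with probability zero for $q=1/20$.

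Even when the filter converges, its reported covariance $Q_t\sim G^{-1}/t$ need not describe its error. We have $J\bar\Sigma+\bar\Sigma J^\top-\bar\Sigma=G^{-1}$, so $\bar\Sigma=G^{-1}$ exactly when $H+H^\top=2G$. In dimension one, $\bar\Sigma=G^{-1}/(2J-1)$. By (5.3), the filter then overstates its variance whenever $A_*\ne0$.

## 8. Conclusion

For a Gaussian autoregression observed in noise, the unmodified EKF is globally consistent and asymptotically normal in dimension one, and in every dimension above an explicit signal-to-noise ratio. In dimension three it can fail almost surely under correct specification.

The constant $12$ in Condition 2.2 is not optimized. Our results do not decide global convergence for $n=2$ at low signal-to-noise ratio, and they do not cover non-injective observation matrices. Theorem 2.6 also does not identify the limiting behavior of $A_t$ in the counterexample.

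## Appendix A. Preliminary Estimates

### A.1 Contraction and growth bounds

For $t\ge1$ we have $S_t\ge\kappa I$ and $(q/\kappa)I\le P_t\le I$. Put $|z|_t'=|(S_t-I)^{-1/2}z|$, so that $|z|_t\le|z|_t'\le\sqrt{\kappa/q}\,|z|_t$.

**Lemma A.1.** *For $t\ge1$,*
$$\|S_{t+1}^{-1/2}A_t\|\le\sqrt{\kappa/q},\qquad |A_tS_t^{-1}z|_{t+1}\le q^{-1/2}|z|_t, \tag{A.1}$$
*and $|A_tS_t^{-1}z|'_{t+1}\le\kappa^{-1/2}|z|'_t$.*

*Proof.* The first bound follows from $S_{t+1}\ge(q/\kappa)A_tA_t^\top$. The second then follows from $|S_t^{-1}z|\le\kappa^{-1/2}|z|_t$. For the third, $A_t^\top(S_{t+1}-I)^{-1}A_t\le P_t^{-1}$, and
$$S_t^{-1}P_t^{-1}S_t^{-1}=S_t^{-1}(S_t-I)^{-1}\le\kappa^{-1}(S_t-I)^{-1}. \qquad\square$$

Call a nonnegative sequence $c_t$ *tame* if $c_t=O(\sqrt{\log t})$ and $\sum_{t\le T}c_t^2=O(T)$. The sequences $|y_t|$ and $|x^*_t|$ are tame. If $c_t\le\rho c_{t-1}+c_t'$ with $\rho<1$ and $c'$ tame, then $c$ is tame.

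**Lemma A.2.** *Suppose that $q>1$ or $n=1$. Then $|\hat x_t|$, $\|S_t^{-1/2}\varphi_t\|$, $|\varepsilon_t|_t$ and $|\eta_t|_t$ are tame. Moreover,*
$$\|Q_T^{-1}\|=O(T),\qquad V_T=O(T),\qquad |\Delta A_t|=O(\|Q_t\|\log t).$$

*Proof.* By (3.2), $\hat x_t=(I-\hat S_t^{-1})y_t+\hat S_t^{-1}A_{t-1}\hat x_{t-1}$. Since $\hat S_t\ge S_t$, (A.1) gives $\|\hat S_t^{-1}A_{t-1}\|\le q^{-1/2}$ for $t\ge2$. This handles $\hat x_t$ when $q>1$. When $n=1$, use instead
$$\frac{A_{t-1}^2P_{t-1}}{\hat S_t^2P_t}\le\frac{A_{t-1}^2P_{t-1}}{S_t(S_t-1)}\le\frac1\kappa ,$$
which shows that $|\hat x_t|/\sqrt{P_t}$ is tame.

Tameness of $|\varepsilon_t|_t$ follows from (A.1). For $\varphi$ and $\eta$, apply the third bound of Lemma A.1 to
$$\varphi_{t+1}\delta=A_tS_t^{-1}\varphi_t\delta+\delta\hat x_t,\qquad \eta_{t+1}=A_tS_t^{-1}\eta_t+y_{t+1}-A_*\hat x_t-A_t(y_t-\hat x_t).$$
The forcing terms are tame in the norm $|\cdot|'_{t+1}$, by (A.1). The remaining claims follow from (1.2) and from $V_t-V_{t-1}\le|\eta_t|_t^2$, a consequence of (3.1). $\square$

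### A.2 Growth of the information

By (3.2), $\hat x_t-(I-\hat S_t^{-1})\nu_t$ is predictable. So $\hat x_t$ is conditionally Gaussian given $\mathcal F_{t-1}$, with covariance
$$(I-\hat S_t^{-1})S_*(I-\hat S_t^{-1})\ge(q^2/\kappa)I. \tag{A.2}$$

**Lemma A.3.** *Suppose that $q>1$ or $n=1$, and let $\lambda_T$ be the smallest eigenvalue of $Q_T^{-1}$. Almost surely there are $c,\gamma>0$ such that, for all large $T$,*
$$\sum_{T<t<2T}\hat x_t\hat x_t^\top\ge cTI,\qquad \lambda_T\ge cT^\gamma .$$
*On the event that $(A_t)$ is bounded, one can take $\gamma=1$.*

*Proof.* Let $\sigma=q/\sqrt\kappa$. For a unit vector $v$, (A.2) gives $\mathbb P(|v^\top\hat x_t|\ge\sigma/2\mid\mathcal F_{t-1})\ge0.6$. By Azuma's inequality, this event occurs at least $T/4$ times in $(T,2T)$, except with probability $e^{-cT}$. Take a union bound over a $1/T$-net of the sphere, and apply the Borel–Cantelli lemma. Since $|\hat x_t|=O(\sqrt{\log t})$, the first assertion follows.

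By (A.1), $|\delta\hat x_t|_{t+1}\le|\varphi_{t+1}\delta|_{t+1}+q^{-1/2}|\varphi_t\delta|_t$. Squaring and summing over $T<t<2T$ gives
$$\lambda_{2T}\ge\lambda_T+\frac{cT}{\max_{T<t<2T}\|S_{t+1}\|}.$$
If $(A_t)$ is bounded, this yields $\lambda_T\ge cT$. In general, $|\tilde A_t|^2\le V_t/\lambda_t$ and $V_t=O(t)$, so the maximum is $O(1+T/\lambda_T)$. Hence
$$\lambda_{2T}\ge\lambda_T+c\min(T,\lambda_T)$$
for some $c\in(0,1)$. Induction along powers of two gives $\lambda_{2^k}\ge c'(1+c)^k$. Monotonicity of $\lambda_T$ completes the proof. $\square$

### A.3 A perturbation bound for the gain

**Lemma A.4.** *Let $S_i=\bar W+M_iM_i^\top$ for $n\times n$ matrices $M_1,M_2$. Then*
$$|\bar W^{1/2}(S_1^{-1}-S_2^{-1})\bar W^{1/2}|\le\sqrt2\,|S_1^{-1/2}(M_1-M_2)| .$$

*Proof.* Define the $2n\times n$ matrices
$$O_i=\begin{pmatrix}\bar W^{1/2}\\ M_i^\top\end{pmatrix}S_i^{-1/2},\qquad O_2^\perp=\begin{pmatrix}-\bar W^{-1/2}M_2\\ I\end{pmatrix}(I+M_2^\top\bar W^{-1}M_2)^{-1/2}.$$
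Each has orthonormal columns, and $O_2^\perp$ spans the orthogonal complement of the range of $O_2$. The upper left block of the projection $O_iO_i^\top$ is $\bar W^{1/2}S_i^{-1}\bar W^{1/2}$. The two projections have equal rank, so
$$|O_1O_1^\top-O_2O_2^\top|^2=2|O_1^\top O_2^\perp|^2=2\big|S_1^{-1/2}(M_1-M_2)(I+M_2^\top\bar W^{-1}M_2)^{-1/2}\big|^2 .$$
The last factor has operator norm at most one. $\square$
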